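\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\p{\partial}
\def\n{\nabla}
\def\De{\Delta}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Type-II stable hypersurfaces in a ball]{A short proof of uniqueness for type-II stable hypersurfaces in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Xia proved that the stable stationary hypersurfaces of the type-II partitioning problem in a ball of a space form are totally geodesic $n$-balls. We give a short proof of their theorem, for immersions of any dimension and contact angle and for balls of any radius. One divergence identity serves all three space forms, and no differential equation or Robin boundary condition has to be verified for the test functions.
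\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a closed geodesic ball in an $(n+1)$-dimensional space form. There are two classical constraints under which one tries to cut $B$ into two pieces as cheaply as possible.

\smallskip

\noindent{\bf Type-I partitioning problem.} Minimize the area of the cut when the volume of each piece is given.

\noindent{\bf Type-II partitioning problem.} Minimize the area of the cut when the wetting area of each piece, that is, the area it occupies on $\p B$, is given.

\smallskip

In a Euclidean ball the minimizers of both problems were found by Burago-Maz'ya \cite{BM} and Bokowski-Sperner \cite{BS}. A finer question is to find all stable critical points. For the type-I problem it was studied by Ros-Vergasta \cite{RV} and answered by Nunes \cite{Nu} for surfaces and by Wang-Xia \cite{WX} in general. The critical points of the type-II problem are the minimal hypersurfaces with constant contact angle, and Guo-Xia \cite{GX} classified the stable ones.

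\begin{theorem}[\cite{GX}]\label{thm1}
Every type-II stable stationary immersed hypersurface in a ball of $\rr^{n+1}$ is a totally geodesic $n$-ball.
\end{theorem}

They also obtained the corresponding statement in the curved space forms.

\begin{theorem}[\cite{GX}]\label{thm2}
The same conclusion holds in every geodesic ball of $\mathbb{H}^{n+1}$, and in every geodesic ball of $\mathbb{S}^{n+1}$ of radius $R\in(0,\pi)$.
\end{theorem}

The proof in \cite{GX} treats $n+1$ test functions one at a time. It computes the Jacobi operator on each of them and shows that each satisfies a Robin condition, using that the conormal is a principal direction. The resulting inequalities are added, and an auxiliary function is then used to determine the sign of the sum. In $\mathbb{H}^{n+1}$ this takes a long calculation in the Poincar\'e model, based on five identities from \cite{WX}, and $\mathbb{S}^{n+1}$ calls for a parallel one. Tran-Zhou \cite{TZ} later recovered Theorem \ref{thm1} from an index estimate that rests on the same Robin condition.

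The aim of this paper is to prove both theorems without these calculations. We keep the test functions of \cite{GX}, which come from the field $W=x+\cos\theta\,\nu$ of \cite{WX} and its curved analogue, and we reach the same final integral. But we never treat them individually. In $\rr^{n+1}$ the sum of their second variations involves only $|W|^2$ and $|\bar\n W|^2$, and one application of the divergence theorem evaluates it. In a curved space form we add to the test functions the normal speeds of the \emph{rotations of $B$}. These contribute nothing to the second variation, but they complete the test functions to the bivector $x\wedge W$. Its norm and energy are $2\times 2$ Gram determinants, and the Euclidean argument then applies unchanged. Taking the coordinates of a bivector as test functions is a device known from the index estimates of Savo \cite{Sa} and Ambrozio-Carlotto-Sharp \cite{ACS}, which \cite{GX} also uses for that purpose.

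\smallskip

Section \ref{sec2} contains the definitions and the basic properties of the radial vector field. In Section \ref{sec3} we prove the integral identity and deduce Theorems \ref{thm1} and \ref{thm2} from it.

\section{Preliminaries}\label{sec2}

Let $\bar M^{n+1}$ be the simply connected space form of curvature $K=0$, $1$ or $-1$, with metric $\<\cdot,\cdot\>$ and connection $\bar\n$. Set $\rho(r)=r$, $\sin r$ or $\sinh r$ accordingly. Let $B$ be the closed ball with center $o$ and radius $R$, where $R<\pi$ if $K=1$, and let $\bar N$ be its outward unit normal.

Let $x:M^n\to B$ be an immersion of a compact, connected, orientable manifold with non-empty boundary, such that $x^{-1}(\p B)=\p M$. We write $\nu$ for a unit normal, $\mu$ for the outward unit conormal, and $\n$, $\dv$, $\De$ for the operators of $M$. The shape operator is $Se=\bar\n_e\nu$, the second fundamental form is $h=\<S\,\cdot,\cdot\>$, and $H=\operatorname{tr}S$. A superscript $T$ denotes the part tangent to $M$, and $\{e_k\}_{k=1}^n$ is a local orthonormal frame of $M$. Area elements are omitted.

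\begin{defi}
The immersion $x$ is type-II stationary if $H=0$ and, for a constant $\theta\in(0,\pi)$,
\begin{equation}\label{angle}
\bar N=\sin\theta\,\mu-\cos\theta\,\nu\quad\text{along }\p M.
\end{equation}
It is type-II stable if moreover $Q(\vp)\ge 0$ for all $\vp\in C^\infty(M)$ with $\int_{\p M}\vp=0$, where
\begin{gather*}
Q(\vp)=\int_M\Big(|\n\vp|^2-(|h|^2+nK)\vp^2\Big)-\int_{\p M}q\,\vp^2,\\
q=\frac{\rho'(R)}{\rho(R)\sin\theta}+\cot\theta\,h(\mu,\mu).
\end{gather*}
\end{defi}

These are the notions of \cite[Section 2]{GX}. They express the standard variation formulas of capillarity, see \cite{RS,GX}. Namely, a variation of $x$ in $B$ that keeps $\p M$ on $\p B$ and has normal speed $\vp$ changes the wetting area at the rate $\frac1{\sin\theta}\int_{\p M}\vp$. If it preserves the wetting area, then the second derivative of the area is $Q(\vp)$.

Let $r$ be the distance from $o$, and put $X=\rho(r)\p_r$ and $V=\rho'(r)$. Both are smooth on $B$, and the polar form $dr^2+\rho^2g_{\mathbb{S}^n}$ of the metric gives
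\[
\bar\n X=V\,\mathrm{Id},\qquad \bar\n V=-KX.
\]
Along a type-II stationary $M$ write $X=X^T+u\nu$. The tangential and normal parts of $\bar\n_eX=Ve$ are
\begin{equation}\label{first}
\n_eX^T=Ve-uSe,\qquad \n u=SX^T.
\end{equation}
Since $H=0$, and $\dv S=\n H=0$ by the Codazzi equation, it follows that
\begin{equation}\label{second}
\dv X^T=nV,\qquad \De u=-|h|^2u.
\end{equation}

\section{Uniqueness for type-II stable hypersurfaces}\label{sec3}

Let $x$ be type-II stationary. Put
\[
c=\rho(R)\cos\theta,\qquad s=\rho(R)\sin\theta,\qquad W=X+c\,\nu.
\]
By \eqref{angle} we have $X=s\mu-c\nu$ along $\p M$. Hence
\begin{equation}\label{bdry}
u=-c,\qquad W=X^T=s\mu,\qquad qs=V+c\,h(\mu,\mu)\qquad\text{on }\p M.
\end{equation}
With $|\bar\n W|^2=\sum_k|\bar\n_{e_k}W|^2$, define
\[
I=\int_M\Big(|\bar\n W|^2-K|W^T|^2-|h|^2|W|^2\Big)-\int_{\p M}q\,|W|^2.
\]
We first evaluate $I$, and then show that stability forces $I\ge0$.

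\begin{prop}\label{key}
For every type-II stationary immersion,
\[
I=-\int_M\Big(|h|^2|X^T|^2+|\n u|^2\Big).
\]
\end{prop}

\begin{proof}
From $\bar\n_eW=Ve+cSe$ and $H=0$ we get $|\bar\n W|^2=nV^2+c^2|h|^2$. Also $W=X^T+(u+c)\nu$. So the interior integrand of $I$ is
\[
nV^2-K|X^T|^2-|h|^2u(u+2c)-|h|^2|X^T|^2 .
\]
By \eqref{second} and $\n V=-KX^T$, this equals
\[
\dv Z-|\n u|^2-|h|^2|X^T|^2,\qquad\text{where}\quad Z=VX^T+(u+2c)\n u .
\]
On $\p M$, \eqref{first} and \eqref{bdry} give $\<Z,\mu\>=sV+cs\,h(\mu,\mu)=q|W|^2$. Thus $\int_M\dv Z$ cancels the boundary term of $I$.
\end{proof}

\begin{corollary}\label{cor}
If $I\ge0$, then $x$ is an embedding onto a totally geodesic $n$-ball.
\end{corollary}

\begin{proof}
By Proposition \ref{key}, $X^T=0$ on the open set $\{h\neq0\}$. There \eqref{first} reads $uS=V\,\mathrm{Id}$. As $S$ is trace-free and non-zero, $V=u=0$, and so $\rho'(r)=\rho(r)=0$. This is impossible, so $h\equiv0$.

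Therefore $x(M)$ lies in a complete totally geodesic hypersurface $P$, which is transversal to $\p B$ by \eqref{angle}. The map $x$ is a local isometry from the compact manifold $M$ to the $n$-ball $P\cap B$, and it takes boundary to boundary. Hence it is a covering, and so a diffeomorphism.
\end{proof}

\subsection{The Euclidean case}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{bdry} and minimality,
\[
\int_{\p M}W=s\int_{\p M}\mu=s\int_M\De x=0 .
\]
So stability applies to the Cartesian components $W_i$ of $W$, and $I=\sum_iQ(W_i)\ge0$. Corollary \ref{cor} finishes the proof.
\end{proof}

\subsection{The hyperbolic and spherical cases}

Let $K=\pm1$. Give $\rr^{n+2}$ the scalar product $\<y,z\>=Ky_0z_0+\sum_iy_iz_i$, where the indices $i,j$ run from $1$ to $n+1$. We realize $\bar M$ as the component of $\{\<y,y\>=K\}$ containing $o=(1,0,\dots,0)$. The position vector $x$ is then orthogonal to $T_x\bar M$, and minimality reads $\De x=-nKx$. On bivectors we use the symmetric bilinear form
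\begin{equation}\label{gram}
[y\wedge z,\,y'\wedge z']=K\big(\<y,y'\>\<z,z'\>-\<y,z'\>\<z,y'\>\big),
\end{equation}
which in coordinates is $[\omega,\omega]=\sum_i\omega_{0i}^2+K\sum_{i<j}\omega_{ij}^2$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $F=x\wedge W$. By \eqref{bdry} and Green's formula,
\begin{equation}\label{flux}
\int_{\p M}F=s\int_{\p M}x\wedge\mu=s\int_Mx\wedge\De x=0,
\end{equation}
so stability applies to every coordinate of $F$. The derivative of $W$ in $\rr^{n+2}$ differs from $\bar\n W$ by a multiple of $x$. Hence $e_k(F)=x\wedge\bar\n_{e_k}W+e_k\wedge W$, and \eqref{gram} gives
\[
[F,F]=|W|^2,\qquad
\sum_k[e_k(F),e_k(F)]=|\bar\n W|^2+nK|W|^2-K|W^T|^2 .
\]
The term $nK|W|^2$ cancels the curvature term of $Q$, and we obtain
\begin{equation}\label{sum}
I=\sum_iQ(F_{0i})+K\sum_{i<j}Q(F_{ij}).
\end{equation}
For $K=1$ this already shows that $I\ge0$.

For $K=-1$ we show that the last sum vanishes. In polar coordinates $x=(\rho'(r),\rho(r)\xi)$ with $\xi\in\mathbb{S}^n$, so $X_i=Vx_i$ and
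\[
F_{ij}=c\,(x_i\nu_j-x_j\nu_i).
\]
This is the normal speed of $M$ under the rotation by the angle $ct$ in the $(i,j)$-plane. The rotation preserves $B$ and the area of $M$. It changes the wetting area at a constant rate, which is zero by \eqref{flux}. Hence $Q(F_{ij})=0$, and again $I\ge0$.

In both cases Corollary \ref{cor} finishes the proof.
\end{proof}

\begin{remark}
The vanishing of the last sum in \eqref{sum} can also be checked without the variational meaning of $Q$. The functions $f_{ij}=x_i\nu_j-x_j\nu_i$ are normal components of Killing fields, so $\De f_{ij}+(|h|^2+nK)f_{ij}=0$. In polar coordinates, $\sum_{i<j}f_{ij}^2=\rho^2(1-\<\p_r,\nu\>^2)=|X^T|^2$. Green's formula, \eqref{first} and \eqref{bdry} then give
\[
\sum_{i<j}Q(f_{ij})=\int_{\p M}\Big(\<\n_\mu X^T,X^T\>-q|X^T|^2\Big)=\int_{\p M}s\big(V+c\,h(\mu,\mu)-qs\big)=0 .
\]
\end{remark}

\end{document}
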